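\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cY}{\mathcal{Y}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\ci}{\mathrm{i}}
\newcommand*{\di}{\mathrm{d}}
\newcommand*{\ket}[1]{|#1\rangle}
\newcommand*{\bra}[1]{\langle#1|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{Unitary Recovery and the Structure of\\ Approximate Quantum Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
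We show that a channel which nearly preserves the quantum relative entropy can be undone by a unitary acting on its output and on a catalyst that stays approximately uncorrelated. If the loss of relative entropy is at most $\varepsilon$, the infidelity is $O(\log\log\frac1\varepsilon/\log^2\frac1\varepsilon)$, independently of all dimensions. This rate is optimal up to the doubly logarithmic factor. We obtain robust forms of the Koashi-Imoto theorem and of the structure theorem for quantum Markov chains. As an application, every state with small conditional mutual information can be redistributed approximately without any communication. The proofs combine complex interpolation, embezzling states, and a rounding procedure from free probability.
\end{abstract}

\section{Introduction}

A state $\rho_{ABC}$ is a \emph{quantum Markov chain} if its conditional mutual information
\begin{align}
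I(A:C|B)_\rho=H(\rho_{AB})+H(\rho_{BC})-H(\rho_B)-H(\rho_{ABC})
\end{align}
vanishes, where $H$ is the von Neumann entropy. Such states have two well-known descriptions. The first is that $C$ can be recovered by a channel acting on $B$~\cite{Petz}. The second, due to Hayden, Jozsa, Petz and Winter~\cite{HJPW} and based on the theorem of Koashi and Imoto~\cite{KI}, is that $B=\bigoplus_j L_j\otimes R_j$ and
\begin{align}\label{eq_HJPW}
\rho_{ABC}=\bigoplus_j p_j\,\rho_{AL_j}\otimes\rho_{R_jC}\,.
\end{align}
The first description is robust, as shown by Fawzi and Renner~\cite{FR} and refined in~\cite{JRSWW,SBT,JL,Yang}. The second is not: a state with small conditional mutual information can be far from all states of the form~\eqref{eq_HJPW}~\cite{ILW,CSW}. One would like to know what structure such a state has beyond recoverability.

Part of the content of~\eqref{eq_HJPW} can be expressed without the decomposition. Conditioned on $j$, the factor $\rho_{R_j}$ can be traded unitarily for $\rho_{R_jC}$ with the help of an embezzling state~\cite{vDH} (see, e.g.,~\cite[Section~1.2]{ABJNT}). Hence
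\begin{align}\label{eq_structure}
\rho_{ABC}\otimes\tau_K\approx U(\rho_{AB}\otimes\tau'_{K'})U^\dagger
\end{align}
holds to any accuracy for suitable states $\tau,\tau'$ and a unitary $U:BK'\to BCK$. Up to uncorrelated noise, $BC$ is therefore the same system as $B$ in a different basis. We call $(U,\tau,\tau')$ a \emph{unitary recovery}. It is much more restrictive than a recovery channel, whose environment may remain correlated with everything else.

In this work we prove that~\eqref{eq_structure} is robust. Let $E(\varepsilon)$ be the supremum, over all finite-dimensional states with $I(A:C|B)_\rho\le\varepsilon$, of the infimum of the infidelity in~\eqref{eq_structure}. There are universal constants $c,c'>0$ such that, for $0<\varepsilon\le e^{-2}$,
\begin{align}\label{eq_main}
\frac{c'}{\log^2(1/\varepsilon)}\le E(\varepsilon)\le\frac{c\,\log\log(1/\varepsilon)}{\log^2(1/\varepsilon)}\,.
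\end{align}
To our knowledge it was not known that $E(\varepsilon)\to0$. This does not follow from the Fawzi-Renner bound, because recoverability alone does not imply~\eqref{eq_structure} (see Appendix~\ref{app_rec}). The lower bound shows that unitary recovery can be exponentially less accurate than ordinary recovery, whose infidelity is at most $\varepsilon$. The precise statements are Corollary~\ref{cor_markov} and Theorem~\ref{thm_lower}.

The upper bound is a special case of Theorem~\ref{thm_main}, which treats an arbitrary channel $\cN$ and reference state $\sigma$. As in~\cite{JRSWW,SBT}, the recovery is universal, meaning that it does not depend on $\rho$. The same theorem gives a universal unitary recovery with
\begin{align}\label{eq_FRintro}
F\big(\rho\otimes\tau,\,U(\cN(\rho)\otimes\tau')U^\dagger\big)\ge\tfrac1{20}\exp\big(D(\cN(\rho)\|\cN(\sigma))-D(\rho\|\sigma)\big)
\end{align}
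for all $\rho$. Up to a constant factor, the Fawzi-Renner bound thus holds for unitary recovery.

We apply these results to quantum state redistribution, whose asymptotic cost is half the conditional mutual information~\cite{DY}. Exact Markov chains can be redistributed for free, but the general one-shot bounds of~\cite{BCT,AJW,ABJNT} contain an additive cost that grows with the accuracy. We show that $E(\varepsilon)$ is exactly the worst-case infidelity of redistribution with no communication.

Our method owes much to the operator space Grothendieck inequality of Pisier and Shlyakhtenko~\cite{PS} and Haagerup and Musat~\cite{HM}. The weighted row and column conditions~\eqref{eq_balanced} come from that work, and removing the weights with an embezzling state is an idea of Regev and Vidick~\cite{RV}. Those inequalities lose a constant factor, whereas we need a loss that vanishes near the optimum. For this we take the sign of a random matrix, in analogy with the classical proof of Grothendieck's inequality. Qualitative comparisons between completely positive and unitary conjugacy in tracial algebras appear in~\cite{AK}. Isometries between canonical purifications, which act jointly on a system and its mirror copy, are studied in~\cite{HSWZ}.

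Section~\ref{sec_round} develops the rounding method. Section~\ref{sec_interp} combines it with interpolation theory to prove the main theorem. Section~\ref{sec_app} contains the application to Markov chains and the lower bound, which can be read independently.

\section{Unitaries via free rounding}\label{sec_round}

All systems are finite-dimensional and logarithms are natural. Besides the fidelity $F(\rho,\omega)=\|\sqrt\rho\sqrt\omega\|_1^2$ we use the \emph{affinity} $Q(\rho,\omega)=\tr\sqrt\rho\sqrt\omega$. By H\"older's inequality,
\begin{align}\label{eq_QF}
Q^2\le F\le Q\,.
\end{align}
The letter $R$ denotes an arbitrary reference system. Operators and maps defined on other systems act as the identity on $R$.

A unitary recovery from $Y$ to $X$ consists of states $\tau$ on $K$ and $\tau'$ on $K'$ and a unitary $U:Y\otimes K'\to X\otimes K$. In our constructions $\tau$ and $\tau'$ are the same state, padded with zeros so that the dimensions match. Our lower bounds allow arbitrary $\tau$ and $\tau'$.

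\subsection{The rounding method}

Let $p_0=1$, $p_1(x)=x$ and $p_{m+1}(x)=xp_m(x)-p_{m-1}(x)$. These Chebyshev polynomials form an orthonormal basis for the semicircle law on $[-2,2]$. Using $p_m(2\cos\theta)=\sin((m+1)\theta)/\sin\theta$, one finds
\begin{align}
\operatorname{sign}=\sum_{m\ \mathrm{odd}}c_mp_m\,,\qquad |c_m|=\frac2\pi\Big(\frac1m+\frac1{m+2}\Big)\,,\qquad\sum_{m\ \mathrm{odd}}c_m^2=1\,.
\end{align}
The quality of the rounding is described by the continuous increasing function
\begin{align}
\varphi(\alpha):=\sum_{m\ \mathrm{odd}}c_m^2\max\{0,\,1-m(1-\alpha)\}\,,\qquad\alpha\in[0,1]\,.
\end{align}
For $\alpha\in[0,1]$ and $\delta\in(0,1]$ it satisfies
\begin{align}\label{eq_phi}
\varphi(\alpha)\ge\frac{64}{9\pi^2}\,\alpha\qquad\text{and}\qquad1-\varphi(1-\delta)\le\delta\Big(5+\log\frac1\delta\Big)\,.
\end{align}
The first bound is the term $m=1$. For the second, write $1-\varphi(1-\delta)=\sum_mc_m^2\min\{1,m\delta\}$ and use $c_m^2\le16/(\pi m)^2$. Over odd $m$ we have $\sum_{m\le1/\delta}m^{-1}\le1+\frac12\log\frac1\delta$ and $\sum_{m>1/\delta}m^{-2}\le\frac32\delta$, which gives the claim.

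The next lemma replaces many Kraus operators by a single contraction, at the price of a maximally mixed ancilla.

\begin{lemma}\label{lem_round}
Let $b_k:\cY\to\cX$ be finitely many operators with $\sum_kb_kb_k^\dagger\le\id$ and $\sum_kb_k^\dagger b_k\le\id$, and let $\eta>0$. There exist $N$ and a contraction $W:\cY\otimes\C^N\to\cX\otimes\C^N$ with the following property. For every $R$, all $x\ge0$ on $R\otimes\cX$ and $y\ge0$ on $R\otimes\cY$ with $\norm x_2=\norm y_2=1$, and all $\alpha\in[0,1]$,
\begin{align}
\sum_k\tr x\,b_k\,y\,b_k^\dagger\ge\alpha\quad\Longrightarrow\quad\frac1N\tr(x\otimes\id)W(y\otimes\id)W^\dagger\ge\varphi(\alpha)-\eta\,.
\end{align}
\end{lemma}

\begin{proof}
Regard the $b_k$ as operators on $\cX\oplus\cY$. Let $\{h_j\}$ consist of the Hermitian operators $(b_k+b_k^\dagger)/\sqrt2$ and $\ci(b_k-b_k^\dagger)/\sqrt2$, together with the block diagonal operator $h_0=(\id-\sum_kb_kb_k^\dagger-\sum_kb_k^\dagger b_k)^{1/2}$. The map
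\begin{align}
\cE(z):=\sum_jh_jzh_j=h_0zh_0+\sum_k\big(b_kzb_k^\dagger+b_k^\dagger zb_k\big)
\end{align}
is unital, completely positive, and self-adjoint for the Hilbert-Schmidt inner product. Its spectrum therefore lies in $[-1,1]$. Moreover, $\tr x\,\cE(y)=\sum_k\tr xb_kyb_k^\dagger$.

Let $G_j$ be independent $N\times N$ matrices from the Gaussian unitary ensemble, with entries of variance $1/N$. Set $S_N=\sum_jh_j\otimes G_j$ and $V_N=\operatorname{sign}(S_N)$. In Appendix~\ref{app_free} we show that, almost surely and for every matrix $z$ on $\cX\oplus\cY$,
\begin{align}\label{eq_limit}
\lim_{N\to\infty}\frac1N\tr_{\C^N}V_N(z\otimes\id)V_N=\sum_{m\ \mathrm{odd}}c_m^2\,\cE^m(z)\,.
\end{align}
Fix $N$ and a realization for which these two maps differ by at most $\eta$ as operators on Hilbert-Schmidt space. This norm does not change when $R$ is added. Let $W$ be the block of $V_N$ that maps $\cY\otimes\C^N$ to $\cX\otimes\C^N$. Then
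\begin{align}\label{eq_Wsum}
\frac1N\tr(x\otimes\id)W(y\otimes\id)W^\dagger\ge\sum_{m\ \mathrm{odd}}c_m^2\tr x\,\cE^m(y)-\eta\,.
\end{align}

Every term of the sum is nonnegative by complete positivity. For a second lower bound put $z_\pm=x\pm y$, so that $\norm{z_\pm}_2^2=2$. Bernoulli's inequality gives $\pm\lambda^m\ge1-m(1\mp\lambda)$ for odd $m$ and $|\lambda|\le1$. By the spectral theorem for $\cE$,
\begin{align}
\tr x\,\cE^m(y)=\tfrac14\tr z_+\cE^m(z_+)-\tfrac14\tr z_-\cE^m(z_-)\ge1-m\big(1-\tr x\,\cE(y)\big)\,.
\end{align}
Inserting both lower bounds into~\eqref{eq_Wsum} proves the lemma.
\end{proof}

\subsection{Main result and proof via rounding}

A finite family of operators $a_k:Y\to X$ and real numbers $u_k$ is called \emph{balanced} if
\begin{align}\label{eq_balanced}
\sum_ke^{-u_k/2}a_ka_k^\dagger\le\id_X\qquad\text{and}\qquad\sum_ke^{u_k/2}a_k^\dagger a_k\le\id_Y\,.
\end{align}
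In the construction below, $u_k$ is the entropy deposited in the catalyst when $a_k$ acts.

\begin{proposition}\label{prop_round}
For every balanced family and every $\eta>0$ there is a unitary recovery with the following property. For every $R$, all states $\rho$ on $R\otimes X$ and $\omega$ on $R\otimes Y$, and all $\alpha\in[0,1]$,
\begin{align}
\sum_k\tr\sqrt\rho\,a_k\sqrt\omega\,a_k^\dagger\ge\alpha\quad\Longrightarrow\quad Q\big(\rho\otimes\tau,\,U(\omega\otimes\tau')U^\dagger\big)\ge\varphi(\alpha)-\eta\,.
\end{align}
\end{proposition}

\begin{proof}
Since $\varphi$ is uniformly continuous, we may lose a factor arbitrarily close to one in $\alpha$. Take a small $h>0$ with $e^h$ rational. Moving each $u_k$ to the nearest multiple of $h$ and multiplying each $a_k$ by $e^{-h/8}$ keeps the family balanced. We may thus assume that every $u_k/h$ is an integer.

For large $M$, choose positive integers $d_1,\dots,d_M$ with $d_l$ proportional to $e^{hl}$. Define
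\begin{align}
K_1=\bigoplus_{l=1}^M\C^{d_l}\qquad\text{and}\qquad\tau_1=\bigoplus_{l=1}^M\frac{\id}{Md_l}\,.
\end{align}
Whenever $l$ and $l'=l+u_k/h$ both lie in $\{1,\dots,M\}$, put
\begin{align}
b_{k,l,i,j}=(d_ld_{l'})^{-1/4}\,a_k\otimes\ket{l',i}\bra{l,j}\,,\qquad1\le i\le d_{l'},\quad1\le j\le d_l\,.
\end{align}
We have $d_{l'}/d_l=e^{u_k}$. Summing $bb^\dagger$ over $i,j$ therefore gives $e^{-u_k/2}a_ka_k^\dagger$ on block $l'$, and summing $b^\dagger b$ gives $e^{u_k/2}a_k^\dagger a_k$ on block $l$. By~\eqref{eq_balanced}, Lemma~\ref{lem_round} applies with $\cX=X\otimes K_1$ and $\cY=Y\otimes K_1$. For $x=\sqrt{\rho\otimes\tau_1}$ and $y=\sqrt{\omega\otimes\tau_1}$ we find
\begin{align}
\sum_{k,l,i,j}\tr x\,b_{k,l,i,j}\,y\,b_{k,l,i,j}^\dagger=\sum_k\Big(1-\frac{|u_k|}{hM}\Big)\tr\sqrt\rho\,a_k\sqrt\omega\,a_k^\dagger\,.
\end{align}
The traces on the right are nonnegative and their coefficients tend to one as $M\to\infty$. Hence, for suitable $h$ and $M$, the lemma gives a contraction $W$ such that the hypothesis on $\rho$ and $\omega$ implies
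\begin{align}\label{eq_corner}
\tr\sqrt{\rho\otimes\tau_0}\;W\sqrt{\omega\otimes\tau_0}\;W^\dagger\ge\varphi(\alpha)-\eta\,,
\end{align}
where $\tau_0=\tau_1\otimes\id/N$ is a state on $K_0=K_1\otimes\C^N$.

Finally, embed $K_0$ in spaces $K$ and $K'$ of dimensions $2\dim Y\dim K_0$ and $2\dim X\dim K_0$, and let $\tau,\tau'$ be the images of $\tau_0$. Then $X\otimes K$ and $Y\otimes K'$ have the same dimension, which is at least $(\dim X+\dim Y)\dim K_0$. So $W$ is a corner of a unitary $U:Y\otimes K'\to X\otimes K$. Only this corner contributes to the affinity, which therefore equals the left-hand side of~\eqref{eq_corner}.
\end{proof}

The last step also works if $X$ and $Y$ are replaced by larger spaces. We may therefore restrict to supports whenever convenient.

\section{Unitary recovery via interpolation theory}\label{sec_interp}

Let $\cN(\cdot)=\sum_iN_i(\cdot)N_i^\dagger$ be a trace-preserving completely positive map from $X$ to $Y$. Let $\sigma$ be a positive definite state on $X$ and put $\sigma'=\cN(\sigma)$. After restricting $Y$, we assume that $\sigma'$ is positive definite. For a state $\rho$ on $R\otimes X$, write $\rho'=\cN(\rho)$ and
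\begin{align}\label{eq_Delta}
\Delta(\rho):=D(\rho\|\id_R\otimes\sigma)-D(\rho'\|\id_R\otimes\sigma')\,,
\end{align}
where $D(\rho\|\omega)=\tr\rho(\log\rho-\log\omega)$. For trivial $R$ this is the usual loss of relative entropy.

\subsection{The interpolation estimate}

For $z\in\C$ define $a_i(z)=\sigma^{\frac14+z}N_i^\dagger\sigma'^{-\frac14-z}$. For real $s$ we have
\begin{align}\label{eq_boundary}
\sum_ia_i(-\tfrac14+\ci s)\,a_i(-\tfrac14+\ci s)^\dagger=\id_X\qquad\text{and}\qquad\sum_ia_i(\tfrac14+\ci s)^\dagger\,a_i(\tfrac14+\ci s)=\id_Y\,.
\end{align}
The first identity holds because $\cN$ preserves the trace, and the second because $\cN(\sigma)=\sigma'$. On the line $\operatorname{Re}z=\frac14$ the $a_i(z)$ are Kraus operators of rotated Petz maps. We work on the middle line instead and set
\begin{align}
\cT_s(y):=\sum_ia_i(\ci s)\,y\,a_i(\ci s)^\dagger\qquad\text{and}\qquad\alpha_\rho(s):=\tr\sqrt\rho\;\cT_s\big(\sqrt{\rho'}\big)\,.
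\end{align}
The following estimate is a variant of those in~\cite{JRSWW,SBT,JL}. When $\cN$ is a partial trace,~\eqref{eq_interp} follows from the Peierls-Bogoliubov inequality and the four matrix Golden-Thompson inequality of~\cite{SBT}.

\begin{lemma}\label{lem_interp}
Let $\beta$ be the probability density $\beta(s)=\pi/\cosh^2(2\pi s)$. Then $0\le\alpha_\rho(s)\le1$ and
\begin{align}\label{eq_interp}
-\int\di s\,\beta(s)\log\alpha_\rho(s)\le\frac{\Delta(\rho)}2\,.
\end{align}
In particular, $\int\beta\,(1-\alpha_\rho)\le\Delta(\rho)/2$ and $\int\beta\,\alpha_\rho\ge e^{-\Delta(\rho)/2}$.
\end{lemma}

\begin{proof}
By continuity and Fatou's lemma we may assume that $\rho$, and hence $\rho'$, is positive definite. Consider the entire function
\begin{align}
G(z)=\sum_i\ket i\otimes\rho'^{\frac z4}\sigma'^{-\frac z4}N_i\,\sigma^{\frac z4}\rho^{\frac12-\frac z4}\,,
\end{align}
which is bounded on vertical strips. For real $t$, direct calculation gives
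\begin{align}
\norm{G(\ci t)}_2=\norm{G(2+\ci t)}_2=1\qquad\text{and}\qquad\norm{G(1+\ci t)}_2^2=\alpha_\rho(-t/4)\,.
\end{align}
The three-lines theorem yields $\alpha_\rho\le1$. Since $\norm{G(\ci t)}_2=1$, the Stein-Hirschman theorem~\cite[Theorem~3.1]{SBT} with $p_0=p_1=2$ states that, for $\theta\in(0,1)$,
\begin{align}
\frac1\theta\log\norm{G(\theta)}_2\le\int\di t\,\frac{\sin(\pi\theta)}{2\theta(\cosh(\pi t)+\cos(\pi\theta))}\log\norm{G(1+\ci t)}_2\,.
\end{align}
As $\theta\to0$, the left-hand side tends to $\operatorname{Re}\tr G(0)^\dagger G'(0)=-\Delta(\rho)/4$ and the kernel tends to $\pi/(4\cosh^2(\pi t/2))$. The integrand is nonpositive, so Fatou's lemma and the substitution $t=-4s$ give~\eqref{eq_interp}. The last two claims follow from $1-\alpha\le-\log\alpha$ and Jensen's inequality.
\end{proof}

\subsection{Balanced families from averages over rotations}

We call a real, even, continuous function $g$ a \emph{window} if $\int\di v\,g(v)^2\cosh(v/2)\le1$. Its Fourier transform is $\hat g(s)=(2\pi)^{-1/2}\int\di v\,g(v)e^{\ci sv}$.

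\begin{proposition}\label{prop_window}
For every window $g$ and every $\eta>0$ there is a unitary recovery such that, for all $R$ and $\rho$,
\begin{align}\label{eq_window}
Q\big(\rho\otimes\tau,\,U(\rho'\otimes\tau')U^\dagger\big)\ge\varphi\Big(\int\di s\,|\hat g(s)|^2\alpha_\rho(s)\Big)-\eta\,.
\end{align}
\end{proposition}

\begin{proof}
The spectral decompositions of $\sigma$ and $\sigma'$ give a finite expansion $a_i(z)=\sum_\nu e^{z\nu}a_{i,\nu}$ with real $\nu$. For $u\in\R$ put $\tilde a_i(u)=\sum_\nu g(u-\nu)a_{i,\nu}$. For $|r|\le\frac14$, the Fourier transform of $u\mapsto e^{ru}\tilde a_i(u)$ is $\hat g_r(s)\,a_i(r+\ci s)$, where $g_r(v)=e^{rv}g(v)$. Since $g$ is a window, $\int g_{\pm1/4}^2\le1$. Plancherel's theorem and~\eqref{eq_boundary} now give
\begin{align}
\sum_i\int\di u\,e^{-u/2}\,\tilde a_i(u)\tilde a_i(u)^\dagger\le\id_X\,,\qquad
\sum_i\int\di u\,e^{u/2}\,\tilde a_i(u)^\dagger\tilde a_i(u)\le\id_Y\,,
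\end{align}
and, taking $r=0$,
\begin{align}\label{eq_avgmap}
\sum_i\int\di u\;\tilde a_i(u)\,y\,\tilde a_i(u)^\dagger=\int\di s\,|\hat g(s)|^2\,\cT_s(y)\,.
\end{align}
The three integrands in $u$ are continuous and integrable, so we can approximate the integrals by a common finite Riemann sum. After rescaling by a factor close to one we obtain a balanced family. Its map $y\mapsto\sum_ka_kya_k^\dagger$ is arbitrarily close to~\eqref{eq_avgmap} as an operator on Hilbert-Schmidt space, uniformly in $R$. The claim follows from Proposition~\ref{prop_round} and the uniform continuity of $\varphi$.
\end{proof}

The weight $|\hat g|^2$ has total mass close to one only if $g$ is narrow, and then it is spread over a long range of rotations. Lemma~\ref{lem_interp} controls these rotations only for $|s|$ up to order $\log(1/\Delta)$. This is the origin of the rate in~\eqref{eq_main}.

\subsection{Main results and proofs}

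For a given unitary recovery we abbreviate $F_\rho:=F\big(\rho\otimes\tau,U(\rho'\otimes\tau')U^\dagger\big)$.

\begin{theorem}[Unitary recovery]\label{thm_main}
There is a universal constant $c$ such that the following statements hold for all $\cN$ and $\sigma$. In each case the unitary recovery is independent of $R$ and $\rho$.
\begin{enumerate}
\item[(i)] For every $\varepsilon\in(0,e^{-2}]$ there is a unitary recovery with
\begin{align}\label{eq_i}
1-F_\rho\le c\,\frac{\log\log(1/\varepsilon)}{\log^2(1/\varepsilon)}\qquad\text{whenever }\Delta(\rho)\le\varepsilon\,.
\end{align}
\item[(ii)] There is a unitary recovery with $F_\rho\ge\frac1{20}e^{-\Delta(\rho)}$ for all $\rho$.
\item[(iii)] Suppose that $\cN(\sigma^{\ci t}x\sigma^{-\ci t})=\sigma'^{\ci t}\cN(x)\sigma'^{-\ci t}$ for all $x$ and all real $t$. For every $\varepsilon\in(0,1]$ there is a unitary recovery with $1-F_\rho\le\varepsilon(6+\log\frac1\varepsilon)$ whenever $\Delta(\rho)\le\varepsilon$.
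\end{enumerate}
\end{theorem}

\begin{proof}
For $T>0$ let $\chi(s)=T^{-1/2}\cos(\frac{\pi s}{2T})$ on $[-T,T]$ and $\chi=0$ elsewhere. Then $\int\chi^2=1$ and $\int\chi'^2=\pi^2/(4T^2)$. The function $g(v)=\hat\chi(v)e^{-v^2/16}$ is a window because $\cosh(v/2)\le e^{v^2/8}$. Its mass satisfies
\begin{align}\label{eq_mass}
\int|\hat g|^2=\int g^2\ge\int\di v\,\hat\chi(v)^2\Big(1-\frac{v^2}8\Big)=1-\frac{\pi^2}{32T^2}\,.
\end{align}
Furthermore, $\hat g=\chi*\gamma$ for the probability density $\gamma(s)=\frac2{\sqrt\pi}e^{-4s^2}$. Jensen's inequality gives $|\hat g|^2\le\chi^2*\gamma$. For $|r|\le T$ and $w=|s-r|$,
\begin{align}
\frac{\gamma(s-r)}{\beta(s)}\le\exp\big(-4w^2+4\pi w+4\pi T\big)\le e^{\pi^2+4\pi T}\,.
\end{align}
Hence $|\hat g|^2\le e^{\pi^2+4\pi T}\beta$. Combining this with~\eqref{eq_mass} and Lemma~\ref{lem_interp}, we get
\begin{align}\label{eq_deficit}
1-\int|\hat g|^2\alpha_\rho\le\frac{\pi^2}{32T^2}+\frac12e^{\pi^2+4\pi T}\Delta(\rho)\,.
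\end{align}

To prove (i), put $L=\log(1/\varepsilon)\ge2$ and $T=L/(8\pi)$. For $\Delta(\rho)\le\varepsilon$, the right-hand side of~\eqref{eq_deficit} is at most $2\pi^4L^{-2}+\frac12e^{\pi^2-L/2}\le c_0L^{-2}$, with a universal $c_0\ge1$. If $c_0L^{-2}>1$, then~\eqref{eq_i} is trivial for large enough $c$. Otherwise we apply Proposition~\ref{prop_window} with $\eta=L^{-2}$. Since $1-F\le2(1-Q)$ by~\eqref{eq_QF}, the bound~\eqref{eq_phi} gives
\begin{align}
1-F_\rho\le2c_0L^{-2}(5+2\log L)+2L^{-2}\,,
\end{align}
which implies~\eqref{eq_i}.

To prove (ii), take instead $g(v)=(2\pi)^{-1/2}/\cosh(v/2)$. This is a window with $\hat g(s)=1/\cosh(\pi s)$, so $|\hat g|^2\ge\beta/\pi$. By Lemma~\ref{lem_interp} and~\eqref{eq_phi}, the affinity in~\eqref{eq_window} is at least $\frac{64}{9\pi^3}e^{-\Delta(\rho)/2}-\eta$. Conditional entropies of $X$ and $Y$ are bounded independently of $R$, so $\Delta(\rho)$ is bounded in terms of $\sigma$ and $\sigma'$ alone. As $(64/(9\pi^3))^2>1/20$, a sufficiently small $\eta$ gives the claim.

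To prove (iii), note that the hypothesis makes $\cT_s$ independent of $s$. Lemma~\ref{lem_interp} then gives $\alpha_\rho(s)\ge1-\varepsilon/2$ for all $s$. Use the first window with $T$ large and $\eta$ small. By~\eqref{eq_mass}, the affinity is at least $\varphi(1-\varepsilon/2)$ up to an arbitrarily small error. Now~\eqref{eq_QF}, \eqref{eq_phi} and $5+\log2<6$ complete the proof.
\end{proof}

The Koashi-Imoto theorem implies that two families of states which channels convert exactly into each other differ only by isometries and by redundant tensor factors in each block. Part (i) is a robust form of this statement. If a channel loses little relative entropy on every member of a family, then a single unitary identifies the input and output families approximately, once a catalyst is added.

\section{An application: approximate Markov chains}\label{sec_app}

\begin{corollary}[Structure of approximate Markov chains]\label{cor_markov}
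Let $I(A:C|B)_\rho\le\varepsilon$ with $0<\varepsilon\le e^{-2}$. There is a unitary recovery from $B$ to $BC$, depending only on $\rho_{BC}$ and $\varepsilon$, such that
\begin{align}\label{eq_markov}
F\big(\rho_{ABC}\otimes\tau,\,U(\rho_{AB}\otimes\tau')U^\dagger\big)\ge1-c\,\frac{\log\log(1/\varepsilon)}{\log^2(1/\varepsilon)}\,.
\end{align}
Moreover, every state $\rho_{ABC}$ has a unitary recovery with fidelity at least $\frac1{20}e^{-I(A:C|B)_\rho}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm_main} with $R=A$, $\sigma=\rho_{BC}$ and $\cN=\tr_C$, restricted to the supports of $\rho_{BC}$ and $\rho_B$. Then $\Delta(\rho_{ABC})=I(A:C|B)_\rho$.
\end{proof}

The exponent in the second bound is optimal. If $B$ is trivial and $A$ is maximally entangled with $C$, no recovery has fidelity above $e^{-I(A:C|B)_\rho}$. If $\rho_{BC}$ and $\rho_B$ are both proportional to projectors, part (iii) of the theorem improves the error in~\eqref{eq_markov} to $\varepsilon(6+\log\frac1\varepsilon)$.

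In \emph{state redistribution}, a pure state $\psi_{ABCD}$ is shared between a reference holding $A$, Alice holding $CD$, and Bob holding $B$. Alice and Bob may share any additional entangled state. Their goal is to end up with the same state $\psi$, with $C$ in Bob's possession.

\begin{corollary}[Redistribution without communication]\label{cor_redis}
The supremum of the fidelity with which $\psi_{ABCD}$ can be redistributed without communication equals the supremum of the left-hand side of~\eqref{eq_markov} over all unitary recoveries, where $\rho_{ABC}=\tr_D\psi$. In particular, both bounds of Corollary~\ref{cor_markov} are achievable without communication.
\end{corollary}

\begin{proof}
Given a unitary recovery, let Alice and Bob share a purification of $\tau'$ and let Bob apply $U$. Alice now holds a purification of $U(\rho_{AB}\otimes\tau')U^\dagger$. By Uhlmann's theorem, an isometry on her side produces $\psi$ tensored with a purification of $\tau$, with the fidelity in~\eqref{eq_markov}.

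Conversely, take a protocol with fidelity $f$. Give Alice a purification of the shared resource and dilate both local operations to isometries. The final pure state has fidelity $f$ with $\psi\otimes\vartheta$ for some pure state $\vartheta$ of the discarded systems. Tracing out Alice's systems does not decrease the fidelity. After padding Bob's ancillas with zeros, his isometry extends to a unitary. This is a unitary recovery with fidelity at least $f$.
\end{proof}

We now show that the logarithmic rate cannot be avoided, even when $A$ and $C$ are as small as possible.

\begin{theorem}[Lower bound]\label{thm_lower}
For every $n\ge1$ there is a state $\rho_{ABC}$, with $A$ a classical bit, $B$ consisting of $n$ qubits and $C$ a qubit, such that $I(A:C|B)_\rho\le2\cdot4^{-n}$ and every unitary recovery satisfies
\begin{align}\label{eq_lower}
1-F\big(\rho_{ABC}\otimes\tau,\,U(\rho_{AB}\otimes\tau')U^\dagger\big)\ge\frac1{105\,n^2}\,.
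\end{align}
\end{theorem}

The example is based on Gauss quadrature. We construct two spectral measures that share their first $2n-1$ moments but sit on interlacing lattices. The relative entropy barely distinguishes them, whereas a unitary has to preserve the lattice.

\begin{proof}
For $j=0,\dots,2n$ put $\omega_j=(j-n)/n$ and $m_j=\tanh(\omega_j/2)$, so that $|m_j|<\frac12$. Any two strictly interlacing sets of $n+1$ and $n$ real numbers are the spectra of a real symmetric tridiagonal matrix and of its leading $n\times n$ submatrix~\cite{Hochstadt,dBG}. Let $J$ and $J'$ be such matrices with spectra $\{m_j:j\text{ even}\}$ and $\{m_j:j\text{ odd}\}$.

Represent $n+1$ fermionic modes $f_1,\dots,f_{n+1}$ on $BC$ by the Jordan-Wigner transformation. The first $n$ modes generate the operators on $B$. Let $\sigma$ be the gauge-invariant quasi-free state with $\tr\sigma f_i^\dagger f_k=\frac12(\id-J)_{ik}$. Its marginal $\sigma'$ on $B$ is the analogous state for $J'$. With the Hermitian unitary $w=f_1+f_1^\dagger$, define
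\begin{align}
\rho_{ABC}=\tfrac12\ket0\bra0\otimes\sigma+\tfrac12\ket1\bra1\otimes w\sigma w\,.
\end{align}

In the eigenmodes $e_j$ of $J$, the state $\sigma$ is proportional to $\exp(-\sum_{j\text{ even}}\omega_je_j^\dagger e_j)$. Also $w=\sum_jv_j(e_j+e_j^\dagger)$, where $v_j$ is the first component of the corresponding real unit eigenvector. Let $\mu=\sum_jv_j^2\delta_{\omega_j}$, and define $\mu'$ in the same way from $J'$. Using $\sigma^ze_j\sigma^{-z}=e^{z\omega_j}e_j$, we obtain
\begin{align}\label{eq_Phi}
\Phi(z):=\tr(w\sigma w)^z\sigma^{1-z}=\int\mu(\di\omega)\,\frac{\cosh((z-\frac12)\omega)}{\cosh(\omega/2)}\,.
\end{align}
The same formula holds for the function $\tilde\Phi$ defined from $\sigma'$ and $\mu'$.

We first bound the conditional mutual information. Differentiating~\eqref{eq_Phi} at $z=1$ and expanding $\omega\tanh(\omega/2)$ in powers of $\tanh(\omega/2)$ gives
\begin{align}
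D(w\sigma w\|\sigma)=\int\mu(\di\omega)\,\omega\tanh\frac\omega2=\sum_{k\ge1}\frac{2\,(J^{2k})_{11}}{2k-1}\,,
\end{align}
and likewise for $\sigma'$ and $J'$. A closed walk from the first site needs $2n$ steps to visit the last one, so $(J^{2k})_{11}=(J'^{2k})_{11}$ for $k<n$. In general these entries lie in $[0,4^{-k}]$. With $\Delta$ defined by~\eqref{eq_Delta} for the reference state $\sigma$, we get
\begin{align}
\Delta(\rho_{ABC})=\tfrac12\big(D(w\sigma w\|\sigma)-D(w\sigma'w\|\sigma')\big)\le\sum_{k\ge n}4^{-k}\le2\cdot4^{-n}\,.
\end{align}
On the other hand, $\Delta(\rho_{ABC})=I(A:C|B)_\rho+D(\rho_{BC}\|\sigma)-D(\rho_B\|\sigma')$. By monotonicity of the relative entropy, this is at least $I(A:C|B)_\rho$.

Next take $t=\pi n$, so that $\cos(t\omega_j)=(-1)^{j-n}$. Since $\mu$ is supported on even $j$ and $\mu'$ on odd $j$,
\begin{align}\label{eq_gap}
\big|\Phi(\tfrac12+\ci t)-\tilde\Phi(\tfrac12+\ci t)\big|\ge\frac2{\cosh(1/2)}>1.76\,.
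\end{align}
Fix a unitary recovery. For $a\in\{0,1\}$ let
\begin{align}
x_a=(w^a\sigma w^a\otimes\tau)^{1/2},\qquad y_a=U(w^a\sigma'w^a\otimes\tau')^{1/2}U^\dagger,\qquad\epsilon_a=\norm{x_a-y_a}_2\,.
\end{align}
The function $q(r)=r^{1+2\ci t}$, with $q(0)=0$, has Lipschitz constant $|1+2\ci t|$ on $[0,\infty)$. Taking matrix elements between eigenbases of $x_a$ and $y_a$ shows that $\norm{q(x_a)-q(y_a)}_2\le|1+2\ci t|\,\epsilon_a$. All four matrices $q(x_a),q(y_a)$ have unit Hilbert-Schmidt norm, and
\begin{align}
\tr q(x_0)^\dagger q(x_1)=\Phi(\tfrac12+\ci t)\,,\qquad\tr q(y_0)^\dagger q(y_1)=\tilde\Phi(\tfrac12+\ci t)\,.
\end{align}
Thus~\eqref{eq_gap} implies $|1+2\ci t|(\epsilon_0+\epsilon_1)>1.76$. The affinity of the two states in~\eqref{eq_lower} equals $1-\frac14(\epsilon_0^2+\epsilon_1^2)$. By~\eqref{eq_QF},
\begin{align}
1-F\ge\frac{(\epsilon_0+\epsilon_1)^2}8\ge\frac{1.76^2}{8(1+4\pi^2n^2)}\ge\frac1{105\,n^2}\,,
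\end{align}
as claimed.
\end{proof}

Choosing the least $n$ with $2\cdot4^{-n}\le\varepsilon$ gives the lower bound in~\eqref{eq_main}. The upper bound is Corollary~\ref{cor_markov}.

\section{Discussion}

The direct sum decomposition of a quantum Markov chain is unstable, but the unitary equivalence it implies is stable in every dimension. The worst-case infidelity is $(\log\frac1\varepsilon)^{-2+o(1)}$, and the same rate governs state redistribution without communication.

We have not closed the factor $\log\log\frac1\varepsilon$ between the two sides of~\eqref{eq_main}. It enters only through the decay $c_m^2\sim m^{-2}$ of the Chebyshev coefficients of the sign function. The same decay causes the logarithm in Theorem~\ref{thm_main}(iii), and we do not know whether either factor is necessary. Our catalysts are finite-dimensional, but we give no bound on their size or on the complexity of $U$.

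One motivation for a robust structure theorem is the search for linear entropy inequalities beyond strong sub-additivity. For instance, it is open whether the four-party Zhang-Yeung inequality holds for quantum states~\cite{Fanizza,Sun}. Our results do not settle such questions. These concern conditional mutual informations that are small only relative to the other entropies, while~\eqref{eq_markov} requires them to be small in absolute terms.

\appendix

\section{Proof of Equation~\eqref{eq_limit}}\label{app_free}

Let $\ell_j$ be the creation operators on a full Fock space with vacuum $\Omega$, so that $\ell_j^\dagger\ell_k=\delta_{jk}\id$ and $\ell_j^\dagger\Omega=0$. Voiculescu's theorem~\cite{Voiculescu} (see~\cite[Section~5.4]{AGZ} for the almost sure version) states that the normalized trace of each word in the $G_j$ converges almost surely to the vacuum expectation of the same word in the operators $\ell_j+\ell_j^\dagger$. We fix a realization for which this holds for all words.

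Put $L=\sum_jh_j\otimes\ell_j$ and $S=L+L^\dagger$. Then $L^\dagger(z\otimes\id)L=\cE(z)\otimes\id$, and in particular $L^\dagger L=\id$. Since $L^\dagger$ annihilates $\xi\otimes\Omega$ for every $\xi\in\cX\oplus\cY$, the Chebyshev recursion gives $p_m(S)(\xi\otimes\Omega)=L^m(\xi\otimes\Omega)$ by induction. Vectors with different particle numbers are orthogonal, so
\begin{align}\label{eq_wick}
\bra\Omega p_m(S)(z\otimes\id)p_k(S)\ket\Omega=\delta_{mk}\,\cE^m(z)\,.
\end{align}
For a real function $f$ write $\Psi_{N,f}(z)=\frac1N\tr_{\C^N}f(S_N)(z\otimes\id)f(S_N)$. By~\eqref{eq_wick}, the polynomial $P_M=\sum_{m\le M}c_mp_m$ satisfies $\Psi_{N,P_M}\to\sum_{m\le M}c_m^2\cE^m$, where the sums run over odd $m$.

It remains to pass from $P_M$ to the sign function. Taking $z=\id$ and $k=0$ in~\eqref{eq_wick} shows that all moments of the empirical eigenvalue distribution $\nu_N$ of $S_N$ converge to those of the semicircle law. The function $(\operatorname{sign}-P_M)^2$ is polynomially bounded and continuous away from zero. Therefore
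\begin{align}
\lim_{N\to\infty}\norm{\operatorname{sign}-P_M}_{L^2(\nu_N)}^2=\sum_{m>M}c_m^2\,.
\end{align}
Let $d=\dim(\cX\oplus\cY)$. For matrices $z,z'$ of operator norm at most one, the Cauchy-Schwarz inequality gives
\begin{align}
\big|\tr z'\big(\Psi_{N,\operatorname{sign}}-\Psi_{N,P_M}\big)(z)\big|\le d\,\norm{\operatorname{sign}-P_M}_{L^2(\nu_N)}\big(1+\norm{P_M}_{L^2(\nu_N)}\big)\,.
\end{align}
Letting first $N\to\infty$ and then $M\to\infty$ proves~\eqref{eq_limit}.

\section{Recoverability does not imply unitary recoverability}\label{app_rec}

Let $A$ consist of $2n$ independent uniform bits, and let $k$ be independent of $A$ and uniform in $\{1,\dots,n\}$. Put $B=(k,A_1,\dots,A_{2k-1})$ and $C=A_{2k}$. The map sending $B$ to $(k-1,A_1,\dots,A_{2k-2})$, with arbitrary output for $k=1$, recovers $\rho_{ABC}$ up to trace distance $1/n$.

For a state on $AZ$, consider $\Gamma=\tr\rho_{AZ}^{1+\ci t}\rho_Z^{-\ci t}$ with $t=\pi/\log2$, where powers are taken on the supports. This number is unchanged by unitaries on $Z$ and by adding uncorrelated ancillas to $Z$. In our example it equals $(-1)^r$, where $r$ is the number of bits of $A$ missing from $Z$. Thus $\Gamma=1$ for $Z=BC$ and $\Gamma=-1$ for $Z=B$.

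For a purification $\psi$, the number $\Gamma$ is the inner product of $\rho_{AZ}^{-\ci t}\psi$ with $\rho_Z^{-\ci t}\psi$. Each of these unit vectors is a Lipschitz function of $\psi$ with constant $|1+2\ci t|$. To see this, regard $\psi$ as a matrix across the relevant cut, apply $r\mapsto r|r|^{-2\ci t}$ to its Hermitian dilation, and argue as in the proof of Theorem~\ref{thm_lower}. Any purifications of the two sides of~\eqref{eq_structure} are consequently at distance at least $1/|1+2\ci t|$. By Uhlmann's theorem, the infidelity of every unitary recovery is bounded below by a positive constant independent of $n$.

\end{document}
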